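\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[A short proof that freeness is insufficient]{A short proof that freeness is insufficient for Manin-Peyre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Peyre asked whether the thin set in Manin's conjecture can be replaced by the set of points of small freeness. Sawin answered this negatively, by finding $\gg B\log B$ points of height less than $B$ on $\Hilb^2(\mathbb P^n)$ that have large freeness and lift to a double cover. We give a simpler proof of his theorem, with no local conditions and no Ekedahl sieve. The vector fields coming from $GL_{n+1}$ show that a pair of points has large freeness unless the line joining them contains a rational point of small height, and a disc-packing argument shows that this is rare. \end{abstract}

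\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over $\mathbb Q$, of dimension $d$ and Picard rank $r$. Suppose for the moment that $X$ is Fano and that $X(\mathbb Q)$ is Zariski dense. The conjecture of Manin and Peyre \cite{FMT, peyre-duke}, in its current form, concerns the rational points outside a suitable thin set. It says that the number of these with anticanonical height less than $B$ grows like a constant times $B(\log B)^{r-1}$, and that they equidistribute for a Tamagawa measure.

In \cite{peyre-freedom}, Peyre suggested discarding the points with a lopsided tangent lattice instead of a thin set. We recall how this is measured.

Choose a proper model $\mathcal X$ of $X$ over $\mathbb Z$, a vector bundle $\mathcal T$ on $\mathcal X$ extending the tangent bundle of $X$, and a Riemannian metric on $X(\mathbb R)$. A rational point $x$ extends to a section of $\mathcal X$, and the pullback of $\mathcal T$ along this section is a Euclidean lattice $\Lambda_x$ of rank $d$. The function $H(x)=\covol(\Lambda_x)^{-1}$ is an anticanonical height. The smallest of the $d$ slopes of $\Lambda_x$ is
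\[ \mu_{\min}(x)=\min_{\Gamma}\frac{-\log\covol(\Gamma)}{\rank(\Gamma)}, \]
where $\Gamma$ runs over the nonzero torsion-free quotients of $\Lambda_x$, with the quotient metric. Taking $\Gamma=\Lambda_x$ shows that $d\,\mu_{\min}(x)\leq\log H(x)$. The \emph{freeness} of $x$ is
\[ l(x)=\frac{d\,\mu_{\min}(x)}{\log H(x)} \]
if $\mu_{\min}(x)>0$, and is $0$ otherwise. The proposal is to count only the points whose freeness exceeds a threshold that tends slowly to $0$.

From now on, let $n\geq 2$ and $X=\Hilb^2(\mathbb P^n)$, so that $d=2n$ and $r=2$. This variety is Fano for $n\geq 3$ \cite[Lemma 2.9]{Sawin}. Let $Y=\Bl_\Delta(\mathbb P^n\times\mathbb P^n)$ be the blowup along the diagonal. Exchanging the factors gives an involution of $Y$ with quotient $X$, and we write $f\colon Y\to X$ for the quotient map. The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Sawin {\cite[Theorem 1.2]{Sawin}}]\label{main} Let $\epsilon<n/(n+1)$. There is a set $S_\epsilon\subseteq X(\mathbb Q)$ with the following properties.
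\begin{enumerate}
\item $S_\epsilon$ is contained in $f(Y(\mathbb Q))$.
\item Every $x\in S_\epsilon$ satisfies $l(x)>\epsilon$.
\item $\#\{x\in S_\epsilon : H(x)<B\}\gg B\log B$ for all sufficiently large $B$.
\end{enumerate}
\end{theorem}

Thus the thin set $f(Y(\mathbb Q))$ still contributes to the main term after the points of small freeness are discarded. As Sawin observes, this is incompatible with equidistribution by \cite[Theorem 1.2]{BL}, so Peyre's proposal fails for $X$.

The only earlier proof we know of is the one in \cite{Sawin}. It works with pairs of points that are far apart at every place of $\mathbb Q$. For such pairs it compares the tangent lattices on $\mathbb P^n\times\mathbb P^n$, $Y$ and $X$ place by place, and then applies Peyre's results on freeness for projective spaces and for products. Equidistribution on $\mathbb P^n$ and the Ekedahl sieve show that a positive proportion of pairs satisfy the infinitely many local conditions.

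We use none of these steps. Instead, we evaluate a short cotangent vector at $x=\{x_1,x_2\}$ on the vector fields induced by $GL_{n+1}$. This produces a rational point of small height on the line through $x_1$ and $x_2$ (Lemma \ref{slope}). Since the vector fields are regular on all of $X$, it does not matter how close $x_1$ and $x_2$ are at any place, and there is nothing to sieve. A crude upper bound for the number of pairs whose line contains such a point (Lemma \ref{count}) is then enough.

We keep two things from \cite{Sawin}: the formula for $f^*K_X$, rederived in Lemma \ref{height}, and the idea of counting in dyadic ranges the pairs whose two logarithmic heights are nearly equal. Lemma \ref{slope} is an analogue of Peyre's bound $l\geq n/(n+1)$ on $\mathbb P^n$ \cite[\S7]{peyre-freedom}, and the construction in its proof is the usual moment map of a cotangent bundle. The argument is also close in spirit to work of Browning, Horesh and Wilsch \cite[\S\S3--4]{BHW}. They show that a point of a Grassmannian has small freeness only if the corresponding lattice or its orthogonal lattice has a short vector, and that such points are rare.

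\begin{remark} The proof applies to any choice of $\mathcal X$, $\mathcal T$ and metric. In particular, it needs no information about the Hilbert scheme or the map $f$ over $\mathbb Z$. \end{remark}

\section{Proofs}

Implied constants may depend on $n$, $\epsilon$, $\mathcal X$, $\mathcal T$ and the metric, but on nothing else. We write $|u|$ for the Euclidean length of $u\in\mathbb R^{n+1}$. For $z\in\mathbb P^n(\mathbb Q)$, we write $|z|$ for the length of a primitive integer vector representing $z$. The classical count of primitive vectors in a ball (the rank one case of \cite[Theorem 1]{Schmidt}) gives a constant $c_n>0$ such that
\begin{equation}\label{primitive} \#\{z\in\mathbb P^n(\mathbb Q) : |z|\leq t\}\sim c_n t^{n+1}\qquad (t\to\infty). \end{equation}

\begin{defi} A \emph{split point} of $X$ is a point $x=\{x_1,x_2\}$, where $x_1$ and $x_2$ are distinct points of $\mathbb P^n(\mathbb Q)$. We let $V_x\subseteq\mathbb R^{n+1}$ be the plane spanned by representatives of $x_1$ and $x_2$, and we let $m(x)$ be the least length of a nonzero vector in $V_x\cap\mathbb Z^{n+1}$. \end{defi}

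\begin{lemma}\label{slope} Every split point $x$ satisfies $\mu_{\min}(x)\geq\log m(x)-O(1)$. \end{lemma}

\begin{proof} Differentiating the action of $GL_{n+1}$ attaches to each endomorphism $M$ of $\mathbb Q^{n+1}$ a vector field $\xi_M$ on $X$, depending linearly on $M$. If $u_1,u_2$ represent $x_1,x_2$, then the tangent space at $x$ is
\[ T_{x_1}\mathbb P^n\oplus T_{x_2}\mathbb P^n\cong(\mathbb Q^{n+1}/\mathbb Qu_1)\oplus(\mathbb Q^{n+1}/\mathbb Qu_2), \]
and $\xi_M(x)$ is the class of $(Mu_1,Mu_2)$. As $u_1,u_2$ are linearly independent, every tangent vector at $x$ has this form. Also, $\xi_M(x)=0$ if $M$ kills $V_x$.

Let $e_0,\dots,e_n$ be the standard basis, and let $\xi_{ij}$ be the vector field attached to $v\mapsto v_ie_j$. Clearing denominators, fix an integer $N\geq1$ such that each $N\xi_{ij}$ extends to a global section of $\mathcal T$. Then the vectors $N\xi_{ij}(x)$ lie in $\Lambda_x$. Their lengths are $O(1)$, since $X(\mathbb R)$ is compact.

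Let $\Gamma$ be a quotient of $\Lambda_x$ attaining $\mu_{\min}(x)$. Its dual is a sublattice of $\Lambda_x^\vee$ of covolume $\exp(\rank(\Gamma)\,\mu_{\min}(x))$. Minkowski's first theorem therefore gives a nonzero $\omega\in\Lambda_x^\vee$ of length $O(e^{\mu_{\min}(x)})$. For $0\leq j\leq n$, put
\[ w_j=\big(\omega(N\xi_{0j}(x)),\dots,\omega(N\xi_{nj}(x))\big). \]
These are integer vectors of length $O(e^{\mu_{\min}(x)})$. They are not all zero, because the $\xi_{ij}(x)$ span the tangent space. If $a$ is a rational linear form vanishing on $V_x$, then $M\colon v\mapsto a(v)e_j$ kills $V_x$, so
\[ a(w_j)=N\omega(\xi_M(x))=0. \]
Hence every $w_j$ lies in $V_x$, and $m(x)\ll e^{\mu_{\min}(x)}$. \end{proof}

\begin{lemma}\label{height} Every split point $x=\{x_1,x_2\}$ satisfies $H(x)\ll(|x_1|\,|x_2|)^{n+1}$. \end{lemma}

\begin{proof} Let $b\colon Y\to\mathbb P^n\times\mathbb P^n$ be the blowup map and $E$ its exceptional divisor. The diagonal has codimension $n$, and $f$ is the quotient by an involution with fixed locus $E$. So the canonical class formulas for a blowup and a double cover read
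\[ b^*K_{\mathbb P^n\times\mathbb P^n}+(n-1)E=K_Y=f^*K_X+E. \]
Therefore
\[ f^*(-K_X)+(n-2)E=b^*\mathcal O(n+1,n+1). \]
Up to $O(1)$, logarithmic Weil heights are additive in the divisor class, are compatible with pullback, and for an effective divisor are nonnegative off its support \cite[Theorem B.3.2]{HS}. The divisor $(n-2)E$ is effective because $n\geq2$, and the point $b^{-1}(x_1,x_2)$ is not on $E$. Taking heights at this point gives
\[ \log H(x)\leq(n+1)(\log|x_1|+\log|x_2|)+O(1). \qedhere \]
\end{proof}

\begin{lemma}\label{count} Let $1\leq Q\leq P$. The number of split points $x=\{x_1,x_2\}$ with $|x_1|,|x_2|\leq P$ and $m(x)\leq Q$ is $O(P^{n+3}Q^{n-1})$. \end{lemma}

\begin{proof} Fix $w\in\mathbb Z^{n+1}$ with $0<|w|\leq Q$, and consider those $x$ for which $w$ is a shortest nonzero vector of $V_x\cap\mathbb Z^{n+1}$. Represent the two points of $x$ by primitive vectors $u_1,u_2$, numbered so that $u_1$ is not proportional to $w$. There are $O(P^{n+1})$ possibilities for $u_1$, and $w$ and $u_1$ determine the plane $V_x$.

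In this plane, draw an open disc of radius $|w|/2$ around each integer vector of length at most $P$. The discs are disjoint by the minimality of $w$, and they lie in a disc of radius $2P$. Comparing areas, there are at most $16P^2/|w|^2$ possibilities for $u_2$.

For each integer $k\geq 1$ there are $O(k^n)$ vectors $w$ whose largest coordinate in absolute value is $\pm k$. Since $n\geq2$, the total is therefore
\[ \ll P^{n+3}\sum_{0<|w|\leq Q}|w|^{-2}\ll P^{n+3}\sum_{1\leq k\leq Q}k^{n-2}\leq P^{n+3}Q^{n-1}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $S_\epsilon$ be the set of all split points $x$ with $l(x)>\epsilon$. Then (1) and (2) hold, and it remains to prove (3).

Fix $0<\eta<1/5$ with $(1-5\eta)\,n/(n+1)>\epsilon$. By Lemma \ref{height}, we may fix $C>0$ such that $H(x)<C(|x_1|\,|x_2|)^{n+1}$ for all split points. Let $B$ be large, and define $R>0$ by $B=CR^{2n+2}$.

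For each integer $k$ with $1\leq k\leq\eta\log_2R$, consider the pairs $(x_1,x_2)$ of points of $\mathbb P^n(\mathbb Q)$ with
\[ 2^{k-1}R<|x_1|\leq2^kR,\qquad |x_2|\leq2^{-k}R. \]
All these bounds lie between $R^{1-\eta}$ and $R^{1+\eta}$, so by \eqref{primitive} there are $\gg R^{2n+2}$ such pairs, uniformly in $k$. The ranges for $|x_1|$ are disjoint, and $|x_2|<|x_1|$ throughout. We thus obtain $\gg R^{2n+2}\log R$ different split points, each with $H(x)<B$ and $|x_1|,|x_2|\leq R^{1+\eta}$.

By Lemma \ref{count}, the number of them with $m(x)\leq R^{1-5\eta}$ is
\[ \ll R^{(1+\eta)(n+3)+(1-5\eta)(n-1)}=R^{2n+2-4\eta(n-2)}\leq R^{2n+2}. \]
Discarding these leaves $\gg R^{2n+2}\log R\gg B\log B$ points. By Lemma \ref{slope}, each remaining point has $\mu_{\min}(x)\geq(1-5\eta)\log R-O(1)>0$, and so
\[ l(x)\geq\frac{2n\,\mu_{\min}(x)}{\log B}\geq\frac{2n(1-5\eta)\log R-O(1)}{(2n+2)\log R+\log C}. \]
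The right side tends to $(1-5\eta)\,n/(n+1)>\epsilon$ as $B\to\infty$. Hence, for large $B$, all the remaining points belong to $S_\epsilon$. \end{proof}

\begin{thebibliography}{9}

\bibitem{BHW} T. Browning, T. Horesh and F. Wilsch, \emph{Equidistribution and freeness on Grassmannians}, Algebra Number Theory \textbf{16} (2022); arXiv:2102.11552.

\bibitem{BL} T. Browning and D. Loughran, \emph{Sieving rational points on varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5757--5785.

\bibitem{FMT} J. Franke, Yu. I. Manin and Y. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine Geometry: An Introduction}, Graduate Texts in Mathematics \textbf{201}, Springer, 2000.

\bibitem{peyre-duke} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

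\bibitem{peyre-freedom} E. Peyre, \emph{Libert\'e et accumulation}, Doc. Math. \textbf{22} (2017), 1615--1659; arXiv:1602.03806.

\bibitem{Sawin} W. Sawin, \emph{Freeness alone is insufficient for Manin-Peyre}, arXiv:2001.06078 (2020).

\bibitem{Schmidt} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

\end{thebibliography}

\end{document}
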